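\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\Kur}{{\rm Kur}}
\newcommand{\CB}{{\rm CB}}
\newcommand{\cl}{\mathop{\rm cl}}
\newcommand{\Cell}{{\rm Cell}}
\newcommand{\La}{\mathcal L}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Counting derivatives:\\ On what closure and `elsewhere' cannot define}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Kudinov and Shehtman, Fern\'andez-Duque found a class of spaces which is modally definable with the Cantor derivative, but not with closure and `elsewhere.' We show that the gap remains if the latter language may also use the derivative any fixed number $n$ of times. In fact, there are continuum many compact sets of reals which validate the same formulas with $n$ derivatives, but have pairwise incomparable logics with $n+1$, and defining Cantor--Bendixson rank at most $n$ takes exactly $n$ derivatives. We also ask which derivative formulas can be defined with closure and elsewhere. Without variables, only four classes of spaces arise in this way. With one variable, the question is undecidable.
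\end{abstract}

\section{Introduction}

A point may be close to a region for two reasons: it may belong to the region, or other points of the region may accumulate at it. The \emph{closure} of the region collects the points of both kinds, while its \emph{Cantor derivative} keeps only the second. Since McKinsey and Tarski~\cite{MT}, both operations have served as interpretations of modal logic. We write $\boxdot$ and $\Box$ for the respective dual modalities.

The \emph{elsewhere} modality $[\neq]$ narrows the gap between the two. It lets us single out the current point, and so imitate the derivative there using closure. Kudinov and Shehtman~\cite{KS} conjectured that the language $\La_{\Box\neq}$ nevertheless defines more classes of spaces than $\La_{\boxdot\neq}$. Fern\'andez-Duque~\cite{FD} confirmed this by proving that a formula $\Box\Kur$ of $\La_\Box$ is not definable in $\La_{\boxdot\neq}$. To our knowledge, this is the strongest separation known between these languages.

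This leaves open how wide the gap is. As we will see, $\Box\Kur$ becomes definable once a \emph{single} use of the derivative is permitted, and one could imagine that the same is true of every formula. Let $\La^n$ consist of the formulas which use $\boxdot$ and $[\neq]$ freely, but have at most $n$ subformulas beginning with $\Box$. The theorem of~\cite{FD} says that $\La_\Box$ is not reducible to $\La^0$. In Section~\ref{secMain} we prove that it is not reducible to any $\La^n$, in the following sharp forms.
\begin{itemize}
\item The variable-free formula $\Box^{n+2}\bot\to\Box^{n+1}\bot$ is definable in $\La^{n+1}$, but not by any set of $\La^n$-formulas (Theorem~\ref{thmCB}).
\item There are continuum many compact subsets of $\mathbb R$ which have the \emph{same} $\La^n$-logic, but pairwise incomparable logics both in $\La^{n+1}$ and in the variable-free part of $\La_\Box$ (Theorem~\ref{thmMain}). Neither the number of spaces nor the number $n+1$ can be improved.
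\end{itemize}
In Section~\ref{secOther} we show that the hierarchy is also strict over finite spaces and over Peano continua, so it depends neither on infinite spaces nor on isolated points.

A second question raised by~\cite{FD}, where $\Kur$ is shown to be definable while $\Box\Kur$ is not, is whether one can tell the two kinds of formula apart. In Section~\ref{secFree} we classify the definable variable-free formulas. In Section~\ref{secUndec} we show that with one variable no algorithm can do so, at any level of the hierarchy.

Our basic tool, developed in Section~\ref{secMorph}, refines the morphisms of~\cite{FD}. The idea there is that $[\neq]$ constrains the fibers of a map over finitely many points only. We add that each use of $\Box$ constrains them over one discrete set only, and we then build maps which enlarge the remaining fibers.

\section{Topological spaces}

We write $\bm i$, $\bm c$ and $\bm d$ for interior, closure and derivative, so that $x\in\bm dA$ iff $x\in\bm c(A\setminus\{x\})$. Neighborhoods need not be open. A set $A$ is \emph{discrete} if $A\cap\bm dA=\varnothing$ and \emph{crowded} if $A\subseteq\bm dA$. Note that $A\setminus\bm dA$ is always discrete.

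For a space $X$, the sets $X^{(i)}=\bm d^iX$ are closed and decreasing, and contain every crowded subset of $X$. If $O\subseteq X$ is an open subspace, then $O^{(i)}=O\cap X^{(i)}$. The points of $X^{(i)}\setminus X^{(i+1)}$ are said to have \emph{rank $i$}. They form a discrete set, and every point of rank $i+1$ is a limit of points of rank $i$. The space has \emph{Cantor--Bendixson rank at most $n$} if $X^{(n)}=X^{(n+1)}$.

\begin{lemma}\label{lemCover}
If a $T_1$ space $X$ is a union of $n$ discrete sets, then $X^{(n)}=\varnothing$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Any $x\in X$ has an open neighborhood $O$ which meets one of the discrete sets in $x$ alone. The open set $O\setminus\{x\}$ is covered by the other $n-1$, so it misses $X^{(n-1)}$. Hence $x\notin X^{(n)}$.
\end{proof}

A map is \emph{interior} if it is continuous and open. Preimages under interior maps commute with $\bm i$, and they commute with $\bm d$ if all fibers are discrete~\cite{BEG05}. For a single set, less is needed.

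\begin{lemma}\label{lemPull}
If $f\colon X\to Y$ is interior and $A\subseteq Y$, then $f^{-1}\bm dA\subseteq\bm df^{-1}A$. Equality holds if the fibers over the points of $A\setminus\bm dA$ are discrete.
\end{lemma}

\begin{proof}
If $f(x)\in\bm dA$ and $O\ni x$ is open, then $f(O)$ meets $A\setminus\{f(x)\}$, so $O\setminus\{x\}$ meets $f^{-1}A$. If $f(x)\notin\bm dA$, take an open $V\ni f(x)$ with $V\cap A\subseteq\{f(x)\}$. Then $f^{-1}V\cap f^{-1}A$ is either empty or the fiber over $f(x)\in A\setminus\bm dA$. In the latter case $x$ is isolated in it by hypothesis, so in both cases $x\notin\bm df^{-1}A$.
\end{proof}

We will also use that if $f$ is continuous and has discrete fibers over a discrete set $D$, then $f^{-1}D$ is discrete.

Let $\mathcal K$ be the class of nonempty, totally disconnected, compact metrizable spaces. Each of these is homeomorphic to a compact subset of $\mathbb R$. We write $\oplus$ for topological sum and $\alpha S=S\cup\{\infty\}$ for the one-point compactification of $S$. If $S$ is a countable, possibly empty, sum of members of $\mathcal K$, then $\alpha S\in\mathcal K$.

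\begin{definition}
Let $K\in\mathcal K$ and $V\in\mathcal K\cup\{\varnothing\}$. Fix nonempty finite sets $K_0\subseteq K_1\subseteq\cdots$ whose union is dense in $K$, and put
\[K\star V=(K\times\{\infty\})\cup\bigcup_{m\in\N}K_m\times\{m\}\times V\ \subseteq\ K\times\alpha(\N\times V).\]
\end{definition}

This is a closed subspace, so $K\star V\in\mathcal K$. It consists of a closed copy of $K$, which we identify with $K$, and of clopen copies of $V$. Every neighborhood of a point of $K$ contains, for each large enough $m$, one of the copies $\{k\}\times\{m\}\times V$. It follows that the projection $K\star V\to\alpha(\N\times V)$ is interior. Its fibers are finite, except possibly over $\infty$.

\section{Topological languages}

Formulas are generated by the grammar
\[\varphi::=\bot\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\boxdot\varphi\mid\Box\varphi\mid[\neq]\varphi.\]
We abbreviate $\neg\Box\neg\varphi$ by $\Diamond\varphi$ and $\neg\boxdot\neg\varphi$ by $\cl\varphi$. A valuation on $X$ assigns a set $\val p\subseteq X$ to each variable, and is extended by the Boolean clauses together with
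\[\val{\boxdot\varphi}=\bm i\val\varphi,\qquad \val{\Box\varphi}=X\setminus\bm d(X\setminus\val\varphi),\qquad \val{[\neq]\varphi}=\{x:X\setminus\{x\}\subseteq\val\varphi\}.\]
A formula is \emph{valid at $x$} if it holds there under every valuation, and $X\models\varphi$ means that it is valid at every point. Otherwise, $X$ \emph{refutes} $\varphi$. Since $\boxdot\varphi$ is equivalent to $\varphi\wedge\Box\varphi$, we regard all formulas without $[\neq]$ as belonging to $\La_\Box$.

\begin{definition}
The language $\La^n$ consists of the formulas with at most $n$ distinct subformulas of the form $\Box\psi$. Thus $\La^0=\La_{\boxdot\neq}$.

For a formula or set of formulas $\Gamma$, let $\mathcal C(\Gamma)$ be the class of spaces validating $\Gamma$. We say that $\varphi$ is \emph{definable} in a language $\La$ if $\mathcal C(\varphi)=\mathcal C(\psi)$ for some $\psi\in\La$. A language $\La'$ is \emph{reducible} to $\La$, written $\La'\leq\La$, if all its formulas are definable in $\La$; we write $\La'<\La$ if moreover $\La\not\leq\La'$. The \emph{$\La$-logic} of $X$ is $\{\varphi\in\La:X\models\varphi\}$.
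\end{definition}

When we speak of definability by a \emph{set} of $\La^n$-formulas, each member of the set may use its own $n$ derivatives.

\begin{remark}
We count derivatives because their nesting depth gives no hierarchy. The universal modality $\forall\varphi=\varphi\wedge[\neq]\varphi$ lets us replace each subformula $\Box\psi$ by a fresh variable $q$, under the hypothesis $\forall(q\leftrightarrow\Box\psi)$. Doing so from the inside out removes all nesting of $\Box$.
\end{remark}

For the rest of the paper, $n\geq0$ is fixed but arbitrary.

\section{Definability of outermost derivatives}

Our upper bounds all come from the argument used in~\cite{FD} to define the Kuratowski formula (see also~\cite{Kudinov}). In general form, it reads as follows.

\begin{lemma}\label{lemOuter}
Let $\varphi$ be a Boolean combination of formulas $\chi_i$ and $\Box\psi_j$. If the $\chi_i$ and $\psi_j$ together have at most $n$ subformulas beginning with $\Box$, then $\varphi$ is definable in $\La^n$.
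\end{lemma}

\begin{proof}
Let $q$ be fresh, and let $\varphi'$ be the same Boolean combination of the $\chi_i$ and the $\boxdot(q\to\psi_j)$. The formula $\neg q\wedge[\neq]q$ holds at $x$ exactly when $\val q=X\setminus\{x\}$, and then $\varphi$ and $\varphi'$ agree at $x$. So $\varphi$ is valid at $x$ iff $(\neg q\wedge[\neq]q)\to\varphi'$ is.
\end{proof}

For example, $\tau_i:=\neg\Box^i\bot\wedge\Box^{i+1}\bot$ holds exactly at the points of rank $i$. Thus $\CB_n:=\neg\tau_n$ defines Cantor--Bendixson rank at most $n$, and by the lemma it is definable in $\La^n$. Likewise, the Kuratowski formula
\[\Kur:=\Box(\boxdot p\vee\boxdot\neg p)\to\Box p\vee\Box\neg p\]
is definable in $\La^0$. It is valid at any point $x$ which has arbitrarily small neighborhoods $N$ with $N\setminus\{x\}$ connected, because $\val{\boxdot p}$ and $\val{\boxdot\neg p}$ are disjoint open sets. Its negation is equivalent to
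\[\kappa(p):=\Box(\boxdot p\vee\boxdot\neg p)\wedge\cl\boxdot p\wedge\cl\boxdot\neg p,\]
since a point in the closures of two disjoint open sets is a limit point of both. Hence the formula $\Box\Kur$ of~\cite{FD} is definable in $\La^1$.

\section{Morphisms for boundedly many derivatives}\label{secMorph}

Let $\Sigma$ be the set of subformulas of $\varphi$. A \emph{$\varphi$-labelling} of $X$ is a map $\ell\colon X\to\wp(\Sigma)$. It is \emph{locally correct} if the sets $\val\psi_\ell=\{x:\psi\in\ell(x)\}$, for $\psi\in\Sigma$, obey all semantic clauses except possibly that for $[\neq]$. It is \emph{refuting} if they obey that clause too and some label omits $\varphi$. Clearly $X$ refutes $\varphi$ iff it has a refuting labelling. The \emph{census} of $\ell$ is the function $t\mapsto\min(2,|\ell^{-1}(t)|)$ on $\wp(\Sigma)$.

\begin{lemma}\label{lemCensus}
A locally correct $\varphi$-labelling which has the same census as a refuting one is itself refuting.
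\end{lemma}

\begin{proof}
At a point labelled $t$, the clause for $[\neq]\psi$ says that $[\neq]\psi\in t$ iff either no point has a label omitting $\psi$, or exactly one does and $\psi\notin t$. This depends only on $t$ and the census. So does the existence of a label omitting $\varphi$.
\end{proof}

\begin{definition}
An \emph{$n$-constraint} on $Y$ is a pair $(D,F)$, where $D\subseteq Y$ is a union of $n$ discrete sets and $F\subseteq Y$ is finite. A \emph{$(D,F)$-morphism} is an interior surjection $f\colon X\to Y$ whose fibers are discrete over $D$ and singletons over $F$.
\end{definition}

For $n=0$ these are the morphisms of~\cite{FD}, where combining them with maps that preserve the derivative is also suggested.

\begin{lemma}\label{lemMorph}
Let $\varphi\in\La^n$ and let $\ell$ be a locally correct $\varphi$-labelling of $Y$. There is an $n$-constraint $(D,F)$, with $|F|\leq2^{|\Sigma|}$, such that for every $(D,F)$-morphism $f\colon X\to Y$ the labelling $\ell\circ f$ is locally correct and has the same census as $\ell$. In particular, if $\ell$ is refuting, then every such $X$ refutes $\varphi$.
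\end{lemma}

\begin{proof}
For $\Box\psi\in\Sigma$ put $A_\psi=Y\setminus\val\psi_\ell$, and let $D$ be the union of the sets $A_\psi\setminus\bm dA_\psi$. Let $F$ consist of the points whose label occurs only once. Local correctness is preserved by Lemma~\ref{lemPull}. The census is preserved because $f$ is onto and has singleton fibers over $F$. The last claim follows from Lemma~\ref{lemCensus}.
\end{proof}

To apply this, we must enlarge fibers outside of $D\cup F$ while keeping them discrete over $D$, even when $D$ accumulates at the enlarged points.

\begin{lemma}\label{lemBlow}
Let $Y$ be a compact metric space, $F\subseteq Y$ finite, and $E\subseteq Y\setminus F$ a finite union of discrete sets. Let $\pi\colon2^\N\to L$ be a continuous surjection onto a metrizable space. There are a compact metrizable $X$ and an interior surjection $f\colon X\to Y$ whose fibers are singletons over $F$, finite outside of $E$, and finite sums of copies of $L$ over $E$.
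\end{lemma}

\begin{proof}
Partition $E$ into finitely many discrete pieces; each is countable. For $k\in E$, choose $\varepsilon_k>0$ so that $3\varepsilon_k$ is less than the distance from $k$ to any point of $F$ and to any other point of its piece. Arrange also that only finitely many $\varepsilon_k$ exceed any given positive number. For $j\in\N$ let
\[U_{k,j}=\bm{ic}\,B(k,2^{-j}\varepsilon_k),\]
where $B$ denotes an open ball. These sets miss $F$, and the sets $U_{k,0}$ for $k$ in a single piece are pairwise disjoint. So each $y$ belongs to $U_{k,j}\setminus\{k\}$ for only finitely many pairs $(k,j)$, say $m(y)$ of them.

Let $\Omega=(2^\N)^E$. On $Y\times\Omega$, put $(y,\sigma)\sim(y',\sigma')$ if $y=y'$ and
\begin{enumerate}
\item[(i)] $\sigma_k(j)=\sigma'_k(j)$ whenever $y\in U_{k,j}\setminus\{k\}$, and
\item[(ii)] $\pi(\sigma_y)=\pi(\sigma'_y)$ in case $y\in E$.
\end{enumerate}
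This equivalence relation is closed. Indeed, if $y\neq y'$ or (i) fails, then all nearby pairs are inequivalent as well. If (ii) fails at $y=y'=k$, choose $j$ with $\sigma_k(j)\neq\sigma'_k(j)$. This inequality and $\pi(\sigma_k)\neq\pi(\sigma'_k)$ both persist nearby, and over each point of $U_{k,j}$ one of them witnesses inequivalence.

The quotient $X$ is therefore compact and metrizable. Let $s\colon Y\times\Omega\to X$ be the quotient map and $f\colon X\to Y$ the continuous surjection induced by the projection. The maps $s_\sigma=s(\cdot,\sigma)$ are continuous sections of $f$ whose images cover $X$. Hence $f(O)=\bigcup_\sigma s_\sigma^{-1}O$, and $f$ is open. The fiber over $y$ is homeomorphic to $2^{m(y)}$ if $y\notin E$ and to $2^{m(y)}\times L$ if $y\in E$. Finally, $m(y)=0$ for $y\in F$.
\end{proof}

Call a space \emph{$n$-sparse} if it belongs to $\mathcal K$ and has only finitely many points of rank $n$.

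\begin{lemma}\label{lemSparse}
For every $Y\in\mathcal K$ and every $n$-constraint $(D,F)$ on $Y$, there is a $(D,F)$-morphism $f\colon X\to Y$ with $X$ $n$-sparse.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemBlow} with $L=2^\N$ and with $E$ the set of points of rank at most $n$ outside of $D\cup F$. This gives a $(D,F)$-morphism. Since $Y$ and all fibers are totally disconnected, $X\in\mathcal K$.

Consider the open set $O=X\setminus(X^{(n+1)}\cup f^{-1}F)$. It misses $f^{-1}Y^{(n+1)}$ by Lemma~\ref{lemPull}, and it misses $f^{-1}E$ because the fibers over $E$ are crowded. So $O$ is contained in $f^{-1}D$, a union of $n$ discrete sets. By Lemma~\ref{lemCover}, $O\cap X^{(n)}=\varnothing$. Thus all points of rank $n$ lie in the finite set $f^{-1}F$.
\end{proof}

\section{Spaces with the same $\La^n$-logic}\label{secMain}

Let $T_n$ be the set of sequences of natural numbers of length at most $n$. The basic open neighborhoods of $u\in T_n$ are the sets $N(u,M)$ consisting of $u$ and all sequences in $T_n$ which begin with $u^\frown m$ for some $m\geq M$. With $T_{-1}=\varnothing$, we have $T_n\cong\alpha(\N\times T_{n-1})$, where the empty sequence corresponds to $\infty$. So $T_n\in\mathcal K$, and a sequence of length $r$ has rank $n-r$.

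\begin{lemma}\label{lemAbsorb}
Let $W\in\mathcal K$ and $Z=W\star T_{n-1}$. Then $Z^{(n)}=W$. Moreover, for each $y\in T_n$ there is an interior map $Z\to T_n$ whose fibers over all points other than $y$ are discrete.
\end{lemma}

\begin{proof}
If $n=0$ then $Z=W$. Otherwise, the copies of $T_{n-1}$ miss $Z^{(n)}$, and their points of rank $n-1$ accumulate at every point of $W$. This proves the first claim.

Let $y$ have length $r$, and write $\|u\|$ for the sum of the entries of $u$. Define $e\colon T_n\to T_n$ by sending the sequences of length at most $r$ to $y$, and setting
\[e(u^\frown m^\frown v)=y^\frown(m+\|u\|)^\frown v\qquad\text{for $u$ of length $r$.}\]
The image of $N(u,M)$ is $N(y,M+\|u\|)$ if $u$ has length at most $r$, and $N(e(u),M)$ otherwise. So $e$ is interior. A fiber over a point other than $y$ consists of nonempty sequences of a single length, and is thus discrete. Now compose $e$ with the projection $Z\to T_n$, whose fibers over nonempty sequences are finite.
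\end{proof}

There are countably many pairs consisting of a formula $\varphi\in\La^n$ and a census of a $\varphi$-labelling. For each pair which is realized by a locally correct labelling of some $n$-sparse space, select one such space. Select also $T_n$ and $2^\N$, both of which are $n$-sparse. Let $\mathbb U$ be the one-point compactification of the sum of $\aleph_0$ copies of each selected space. Then $\mathbb U\in\mathcal K$, and $\mathbb U\oplus G\cong\mathbb U$ for every selected $G$.

The next lemma says that we may add anything in $\mathcal K$ to the $n$-th derived set of $\mathbb U$ without changing the $\La^n$-logic.

\begin{lemma}\label{lemSame}
For every $W\in\mathcal K$, the spaces $\mathbb U$ and $\mathbb U\oplus(W\star T_{n-1})$ have the same $\La^n$-logic.
\end{lemma}

\begin{proof}
Write $Z=W\star T_{n-1}$ and let $\varphi\in\La^n$.

Suppose that $\ell$ is a refuting $\varphi$-labelling of $\mathbb U\oplus Z$. Its restrictions to the two summands are locally correct. By Lemmas~\ref{lemMorph} and~\ref{lemSparse}, the census of its restriction to $Z$ is realized by a locally correct labelling of an $n$-sparse space, and hence of a selected space $G$. Together with the restriction of $\ell$ to $\mathbb U$, this gives a locally correct labelling of $\mathbb U\oplus G\cong\mathbb U$ with the same census as $\ell$. By Lemma~\ref{lemCensus}, $\mathbb U$ refutes $\varphi$.

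Conversely, suppose that $\mathbb U$ refutes $\varphi$, and take $(D,F)$ from Lemma~\ref{lemMorph}. One of the clopen copies of $T_n$ in $\mathbb U$ misses $F$. By Lemma~\ref{lemCover}, this copy has a point $y\notin D$. Map $Z$ into it using Lemma~\ref{lemAbsorb}, and map $\mathbb U$ to itself by the identity. The result is a $(D,F)$-morphism $\mathbb U\oplus Z\to\mathbb U$, so $\mathbb U\oplus Z$ refutes $\varphi$.
\end{proof}

Let $S$ be the set of points of rank $n$ in $\mathbb U$. It is infinite and meets each summand in a finite set. Also, $\infty$ lies in the closure of the copies of $2^\N$, which are crowded. Hence
\begin{equation}\label{eqU}
\bm dS=\{\infty\}\qquad\text{and}\qquad\infty\in\bm d\big(\mathbb U^{(i)}\big)\text{ for all }i.
\end{equation}

\begin{theorem}\label{thmCB}
The formula $\CB_{n+1}$ is definable in $\La^{n+1}$, but no set of $\La^n$-formulas defines it, even over the compact subsets of $\mathbb R$. Consequently $\La_\Box\not\leq\La^n$ for every $n$, and $\La_{\boxdot\neq}=\La^0<\La^1<\La^2<\cdots$.
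\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lemOuter}. A point of rank $n+1$ in $\mathbb U$ would lie in $\bm dS$, so by \eqref{eqU} there is none, and $\mathbb U\models\CB_{n+1}$. On the other hand, $T_1\star T_{n-1}$ has a point of rank $n+1$, as its $n$-th derived set is $T_1$. Now apply Lemma~\ref{lemSame} with $W=T_1$.
\end{proof}

To obtain continuum many spaces we vary $W$, using Kripke frames as templates. The next lemma is a simple case of the constructions in~\cite{BEG10}.

\begin{lemma}\label{lemFrame}
Let $R$ be a transitive, antisymmetric relation under which each point has finitely many successors. For each point $w$ there are $V_w\in\mathcal K$ and a surjection $h\colon V_w\to\{w\}\cup R(w)$ such that, for all $x$ and $v$, we have $x\in\bm dh^{-1}(v)$ iff $h(x)\mathrel Rv$.
\end{lemma}

\begin{proof}
By recursion on the number of successors other than $w$, put
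\[V_w=K\star\bigoplus\{V_v:w\mathrel Rv,\ v\neq w\},\]
where $K=2^\N$ if $w\mathrel Rw$ and $K$ is a point otherwise. Let $h$ take the value $w$ on $K$, and use the maps already constructed on the clopen copies of the $V_v$, where the equivalence is inherited. We have $h^{-1}(w)=K$, so for $x\in K$ and $v=w$ the equivalence holds by the choice of $K$. For $x\in K$ and $v\neq w$ it holds because every neighborhood of $x$ contains a copy of the displayed sum, on which $h$ has range $R(w)\setminus\{w\}$.
\end{proof}

Variable-free formulas are known to yield continuum many $\La_\Box$-logics of metrizable spaces~\cite{BLB}. We show that this happens within a single $\La^n$-logic.

\begin{theorem}\label{thmMain}
There are $2^{\aleph_0}$ compact subsets of $\mathbb R$ which have the same $\La^n$-logic, but whose $\La^{n+1}$-logics are pairwise incomparable. Their sets of valid variable-free $\La_\Box$-formulas are pairwise incomparable as well.
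\end{theorem}

\begin{proof}
Define variable-free formulas
\[\rho_0=\tau_n,\qquad\rho_{j+1}=\neg\Box^n\bot\wedge\boxdot\neg\rho_j\wedge\bigwedge_{i<j}\neg\rho_i,\qquad\theta_j=\rho_j\to\Diamond\rho_j.\]
The only subformulas of $\rho_j$ beginning with $\Box$ are $\Box\bot,\dots,\Box^{n+1}\bot$, so $\theta_j$ is definable in $\La^{n+1}$ by Lemma~\ref{lemOuter}. In any space $X$, the sets $\val{\rho_j}$ are pairwise disjoint subsets of $X^{(n)}$. In $\mathbb U$, it follows from \eqref{eqU} that the first four are
\[S,\qquad\mathbb U^{(n+1)}\setminus\{\infty\},\qquad\varnothing,\qquad\{\infty\}.\]
These exhaust $\mathbb U^{(n)}$, so $\mathbb U\models\theta_j$ for all $j\geq4$.

Given $J\subseteq\{4,5,\dots\}$, consider the following version of the Rieger--Nishimura ladder (see~\cite{CZ}) on $\N$:
\[j\mathrel Ri\iff i\leq j-2\ \text{ or }\ i=j\notin J\cup\{0\}.\]
Lemma~\ref{lemFrame} applies to $R$. Let $W_J=\alpha(\bigoplus_jV_j)$, and combine the maps of that lemma into $h\colon W_J\setminus\{\infty\}\to\N$. As $0$ is the only point without successors, the isolated points of $W_J$ form the set $h^{-1}(0)$. Moreover,
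\[\bm ch^{-1}(j)=\{\infty\}\cup h^{-1}\{j,j+2,j+3,\dots\}.\]
The $n$-th derived set of $Z_J=W_J\star T_{n-1}$ is $W_J$, so induction on $j$ gives $\val{\rho_j}=h^{-1}(j)$ in $Z_J$. This set is nonempty, and it is crowded iff $j\mathrel Rj$. Therefore, for $j\geq4$,
\[\mathbb U\oplus Z_J\models\theta_j\iff j\notin J.\]
All these spaces have the same $\La^n$-logic by Lemma~\ref{lemSame}. It remains to let $J$ range over a family of $2^{\aleph_0}$ sets which are pairwise incomparable under inclusion.
\end{proof}

\section{Finite spaces and continua}\label{secOther}

We regard a preorder as a space whose open sets are the upward closed ones. Then $\Diamond\varphi$ holds at $x$ iff $\varphi$ holds at some $y\geq x$ other than $x$. If the set of all $y\geq x$ other than $x$ is empty or has a greatest element, it is connected, and so $\Kur$ is valid at $x$.

\begin{theorem}
The formula $\Box^{n+2}\bot\to\Kur$ is definable in $\La^{n+1}$, but no $\La^n$-formula defines it over the finite $T_0$ spaces.
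\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lemOuter}. Suppose that $\varphi\in\La^n$, with set of subformulas $\Sigma$, defines it over the finite $T_0$ spaces. Let $Y$ consist of a root below $2^{|\Sigma|}+1$ unrelated chains of $n+1$ points each. The root has rank $n+1$, and $\Kur$ fails there if $\val p$ is one of the chains. So $Y$ refutes $\varphi$.

Take $(D,F)$ from Lemma~\ref{lemMorph}. Some chain misses $F$. A discrete set contains at most one point of this chain, so the chain has a point $y\notin D$. Obtain $X$ by replacing $y$ with a chain of two points. Collapsing these is a $(D,F)$-morphism, so $X$ refutes $\varphi$. But $\Box^{n+2}\bot$ is false at the root of $X$, and $\Kur$ is valid at all other points, a contradiction.
\end{proof}

The spaces used in~\cite{FD} are connected and locally connected. The whole hierarchy persists in that setting, even if we also require compactness. A \emph{Peano continuum} is a compact, connected, locally connected metrizable space. Put
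\[\kappa_0=\kappa(p_0),\qquad\kappa_{i+1}=\kappa(p_{i+1})\wedge\neg\kappa_i\wedge\cl\kappa_i.\]

\begin{theorem}
The formula $\neg\kappa_{n+1}$ is definable in $\La^{n+1}$, but no set of $\La^n$-formulas defines it over the Peano continua.
\end{theorem}

\begin{proof}
The first claim is again Lemma~\ref{lemOuter}. For the second, let $K\subseteq(0,1)\times\{0\}$ be a copy of $T_{n+1}$. Enumerating $K$, choose pairwise disjoint closed solid triangles $\Delta_k$, for $k\in K$, with diameters tending to $0$, such that $k$ is a vertex of $\Delta_k$ and the rest of $\Delta_k$ lies in the open upper half-plane. The union $Y$ of these triangles and the square $[0,1]\times[-1,0]$ is a Peano continuum. Each point of $Y\setminus K$ has a neighborhood inside the square or inside a single triangle.

Let $\val{p_i}$ be the union of the $\Delta_k$ such that $k$ has rank $i$ in $K$. Its boundary in $Y$ is $K^{(i)}$. It follows that $\kappa(p_i)$, and by induction $\kappa_i$, holds exactly on $K^{(i)}\setminus K^{(i+1)}$. So $Y$ refutes $\neg\kappa_{n+1}$. By Lemma~\ref{lemMorph}, it suffices to find, for each $n$-constraint $(D,F)$ on $Y$, a $(D,F)$-morphism from a Peano continuum which validates $\neg\kappa_{n+1}$.

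We may assume that $F\neq\varnothing$. Use the construction and notation of Lemma~\ref{lemBlow}, with $E=K\setminus(D\cup F)$ and with $\pi\colon2^\N\to[0,1]^2$ the finite-to-one map given by binary expansions. We obtain a $(D,F)$-morphism $f\colon X\to Y$. The space $X$ is connected, since the connected sets $s_\sigma(Y)$ cover it and all contain $f^{-1}F$.

Let $x\in X$, let $y=f(x)$, and let $O\ni x$ be open. Choose a connected, relatively open neighborhood $C$ of $x$ in its fiber such that $C\setminus\{x\}$ is connected and $\bm cC\subseteq O$. If $y\notin E$, then $C=\{x\}$. The set $\Omega_C=\{\sigma:s_\sigma(y)\in C\}$ is open. By compactness of its closure, for every small enough connected open $V\ni y$ we have
\[N:=s(V\times\Omega_C)=\bigcup_{\sigma\in\Omega_C}s_\sigma(V)\subseteq O.\]
Since $s$ is a closed map and $V\times\Omega_C$ is an open set containing $s^{-1}(x)$, the set $N$ is a neighborhood of $x$. It is connected, as each $s_\sigma(V)$ in the union meets $C\subseteq N$. So $X$ is a Peano continuum. We claim that if $y\notin K\setminus E$, then $V$ can be chosen with $N\setminus\{x\}$ connected.

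Suppose first that $y\in E$. As $\pi$ is finite-to-one, the $\sigma$ with $s_\sigma(y)\neq x$ are dense in $\Omega_C$. The union of the corresponding sets $s_\sigma(V)$ is thus a dense subset of $N\setminus\{x\}$. This union is connected, because it contains $C\setminus\{x\}$ and each of its members meets that set. Hence $N\setminus\{x\}$ is connected.

Suppose next that $y\notin K$. Choose $V$ so that $V\setminus\{y\}$ is connected, $V$ misses $K$, and $V$ meets $U_{k,j}$ for only finitely many pairs $(k,j)$. Then $N\setminus\{x\}$ is the union of the connected sets $s_\sigma(V\setminus\{y\})$, for $\sigma\in\Omega_C$, and these depend on only finitely many bits $\sigma_k(j)$. We can pass from any of them to any other by changing, one at a time, finitely many bits $\sigma_k(j)$ with $y\notin U_{k,j}$. Such a change leaves $s_\sigma$ unaltered on $Y\setminus U_{k,j}$. The latter set is the closure of an open subset of the crowded space $Y$, so $y$ is not isolated in it, and it meets $V\setminus\{y\}$. Thus consecutive sets intersect, which proves the claim.

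It follows that $\Kur$ is valid outside of the subspace $B=f^{-1}(K\setminus E)$. Under any valuation we therefore have $\val{\kappa_0}\subseteq B$ and $\val{\kappa_{i+1}}\subseteq B\cap\bm d\val{\kappa_i}$, whence $\val{\kappa_{n+1}}\subseteq B^{(n+1)}$. But $B\subseteq f^{-1}(D\cup F)$ is a union of $n+1$ discrete sets, so $B^{(n+1)}=\varnothing$ by Lemma~\ref{lemCover}.
\end{proof}

\section{Definability of variable-free formulas}\label{secFree}

We now ask which $\La_\Box$-formulas are definable in $\La_{\boxdot\neq}$. In this section, a \emph{constant} is a variable-free formula whose only modality is $\Box$. A relation $R$ is \emph{weakly transitive} if $x\mathrel Ry\mathrel Rz$ and $x\neq z$ imply $x\mathrel Rz$. We use the known fact that a $\Box$-formula valid on all finite weakly transitive Kripke frames is valid on all spaces; this combines the finite model property and the topological soundness of the logic $\sf wK4$~\cite{Esakia,BEG11}.

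\begin{lemma}\label{lemConst}
A constant which is valid on all finite, transitive, antisymmetric frames is valid on all spaces. In particular, $\Box\chi\to\Box\boxdot\chi$ is valid on all spaces for each constant $\chi$.
\end{lemma}

\begin{proof}
In a finite weakly transitive frame, identify $x$ and $y$ whenever $x\mathrel Ry\mathrel Rx$, and relate two classes if some of their members are related. The quotient is transitive and antisymmetric. The quotient map is a bounded morphism, so it preserves the truth values of constants.
\end{proof}

\begin{theorem}\label{thmFree}
Let $\Gamma$ be a set of constants. Then $\mathcal C(\Gamma)$ is definable by a formula, or by a set of formulas, of $\La_{\boxdot\neq}$ if and only if it is one of $\mathcal C(\top)$, $\mathcal C(\bot)$, $\mathcal C(\Box\bot)$ and $\mathcal C(\Diamond\top)$.
\end{theorem}

\begin{proof}
These four classes are definable by Lemma~\ref{lemOuter}; the last two are the discrete and the crowded spaces. Conversely, suppose that $\mathcal C(\Gamma)=\mathcal C(\Phi)$ with $\Phi\subseteq\La^0$. By induction, each constant has a single truth value at all isolated points, and a single truth value at all points of crowded spaces. So if $\Gamma$ fails at isolated points, $\mathcal C(\Gamma)$ is $\mathcal C(\Diamond\top)$ or $\mathcal C(\bot)$. Assume from now on that $\Gamma$ holds at isolated points.

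Suppose that $\Gamma$ also holds on crowded spaces. A $0$-sparse space is the sum of a discrete and a crowded space, so it validates $\Gamma$, and hence $\Phi$. By Lemmas~\ref{lemMorph} and~\ref{lemSparse}, every space in $\mathcal K$ validates $\Phi$, and hence $\Gamma$. The maps of Lemma~\ref{lemFrame} preserve the truth values of constants, so $\Gamma$ is valid on all finite, transitive, antisymmetric frames. By Lemma~\ref{lemConst}, $\mathcal C(\Gamma)=\mathcal C(\top)$.

Finally, suppose that $\Gamma$ fails on nonempty crowded spaces. We show that $\mathcal C(\Gamma)=\mathcal C(\Box\bot)$. If not, some $X\models\Gamma$ has a non-isolated point $x$. Let $X'=X\cup\{x'\}$, where $x'$ is new. Its open sets are those of $X$, together with the sets $V\cup\{x'\}$ such that $V$ is open in $X$ and $V\cup\{x\}$ is a neighborhood of $x$. For a constant $\chi$, the formula $\Box\chi$ holds at $x'$ iff $\Box\boxdot\chi$ holds at $x$. By Lemma~\ref{lemConst}, this happens iff $\Box\chi$ holds at $x$. So $x$ and $x'$ satisfy the same constants. Thus $X'\models\Gamma$, and $x'$ is a closed, non-isolated point.

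Let $Y$ be the set $\N$ whose nonempty open sets are the members of a free ultrafilter, a familiar example of a crowded irresolvable space. Suppose that some $\varphi\in\Phi$ has a refuting labelling $\ell$ on $Y$, and let $t$ be the label such that $\ell^{-1}(t)$ is in the ultrafilter. For subformulas $\boxdot\psi$ of $\varphi$ we then have
\[\boxdot\psi\in\ell(y)\iff\psi\in\ell(y)\cap t.\]
In the sum $\N\times X'$ of copies of $X'$, label $(y,x')$ by $\ell(y)$ and every other point by $t$. This labelling is locally correct, because $x'$ is closed and not isolated, and it has the same census as $\ell$. By Lemma~\ref{lemCensus}, $\N\times X'$ refutes $\varphi$, although it validates $\Gamma$. So no such $\ell$ exists, and $Y\models\Phi$. As $Y$ is crowded, this is a contradiction.
\end{proof}

\begin{remark}
In particular, $\Box\Box\bot$ is not definable in $\La_{\boxdot\neq}$. By Lemma~\ref{lemPull}, its validity passes to all images under interior surjections, so this cannot be detected by the morphisms of~\cite{FD} alone.
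\end{remark}

\section{Undecidability of definability}\label{secUndec}

A single variable rules out any effective analogue of Theorem~\ref{thmFree}. We follow the general scheme of Chagrov's undecidability proofs (see~\cite{CZ}): we build a formula which either collapses to a fixed one, or is valid on a special frame whose parts are named by variable-free formulas.

A \emph{tiling system} $\mathfrak T$ is a nonempty finite set $\mathsf T$ with two relations $\mathsf H,\mathsf V\subseteq\mathsf T^2$. A \emph{tiling} is a map $g\colon\N^2\to\mathsf T$ such that $g(i,j)\mathrel{\mathsf H}g(i+1,j)$ and $g(i,j)\mathrel{\mathsf V}g(i,j+1)$ for all $i,j$. It is undecidable whether a tiling exists~\cite{Berger}. We may assume that $\mathsf T=\{n+4,\dots,e\}$ for some $e$.

Define variable-free formulas
\begin{gather*}
\nu_0=\boxdot\neg\tau_0,\qquad\nu_{i+1}=\Diamond\tau_i\wedge\boxdot\neg\tau_{i+1},\qquad\mathsf m_i=\Diamond\nu_i,\qquad\delta=\bigvee_{i\leq n}\mathsf m_i,\\
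\mathsf a=\mathsf m_{n+1}\wedge\mathsf m_{n+2}\wedge\neg\mathsf m_{n+3},\qquad\mathsf b=\mathsf m_{n+1}\wedge\neg\mathsf m_{n+2}\wedge\mathsf m_{n+3}.
\end{gather*}
For formulas $\xi,\eta$ and $t\in\mathsf T$, put $\xi^\to=\mathsf a\wedge\Diamond\xi$, $\eta^\uparrow=\mathsf b\wedge\Diamond\eta$, and
\[\Cell_t(\xi,\eta)=\Diamond\big(\mathsf m_t\wedge\Diamond\xi\wedge\neg\Diamond(\xi^\to)\wedge\Diamond\eta\wedge\neg\Diamond(\eta^\uparrow)\big).\]
Write $\Cell=\bigvee_{t\in\mathsf T}\Cell_t$. Now take $\xi=\mathsf a\wedge p$ and $\eta=\mathsf b\wedge p$, and let $\mu$ be the conjunction of
\begin{enumerate}
\item $\Cell(\mathsf a,\mathsf b)$;
\item $\Cell(\xi,\eta)\to\Cell(\xi^\to,\eta)\wedge\Cell(\xi,\eta^\uparrow)$;
\item $\neg\big(\Cell_t(\xi,\eta)\wedge\Cell_u(\xi^\to,\eta)\big)$, for $(t,u)\in\mathsf T^2\setminus\mathsf H$;
\item $\neg\big(\Cell_t(\xi,\eta)\wedge\Cell_u(\xi,\eta^\uparrow)\big)$, for $(t,u)\in\mathsf T^2\setminus\mathsf V$.
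\end{enumerate}
Let $\Kur^\circ$ be the result of substituting $\cl\boxdot p$ for $p$ in $\Kur$. Our formula, whose only variable is $p$, is
\[\varphi_{\mathfrak T}=\Kur^\circ\vee(\mu\wedge\delta).\]
The substitution is what lets the two disjuncts share their variable.

\begin{lemma}\label{lemRobust}
Suppose that $\Kur$ fails at $x\in X$ when $\val p=P$. If $P'$ agrees with $P$ outside of $\val{\mathsf a}\cup\val{\mathsf b}$, then $\Kur^\circ$ fails at $x$ when $\val p=P'$.
\end{lemma}

\begin{proof}
Let $I$ be the open set of isolated points. Points of finite rank lie in $\bm cI$, so $\val{\mathsf a}\cup\val{\mathsf b}\subseteq\val{\mathsf m_{n+1}}\subseteq\bm cI\setminus I$. This last set is closed and nowhere dense, whence $\bm{ci}P'=\bm{ci}P$. Next, $\bm{ci}P$ agrees with $P$ on the open set $\bm iP\cup\bm i(X\setminus P)$, which contains a punctured neighborhood of $x$. So the antecedent of $\Kur$ remains true at $x$, and its consequent false, when $P$ is replaced by $\bm{ci}P'$.
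\end{proof}

\begin{lemma}\label{lemNoTile}
If $\mathfrak T$ has no tiling, then $\mathcal C(\varphi_{\mathfrak T})=\mathcal C(\Kur)$.
\end{lemma}

\begin{proof}
Validity is closed under substitution, so $\mathcal C(\Kur)\subseteq\mathcal C(\varphi_{\mathfrak T})$. Suppose that $X\models\varphi_{\mathfrak T}$ but $\Kur$ is not valid at $x\in X$. Put $\mathsf a_0=\mathsf a$, $\mathsf a_{i+1}=\mathsf a_i^\to$, $\mathsf b_0=\mathsf b$ and $\mathsf b_{j+1}=\mathsf b_j^\uparrow$. The sets $\val{\mathsf a}$ and $\val{\mathsf b}$ are disjoint. Hence, for any $i,j$, Lemma~\ref{lemRobust} gives a valuation with $\val\xi=\val{\mathsf a_i}$ and $\val\eta=\val{\mathsf b_j}$ under which $\Kur^\circ$ fails at $x$. Under that valuation, $\mu$ holds at $x$.

Let $G(i,j)$ be the set of $t$ such that the variable-free formula $\Cell_t(\mathsf a_i,\mathsf b_j)$ holds at $x$. By conjuncts 1 and 2, each $G(i,j)$ is nonempty. By conjuncts 3 and 4, any choice of $g(i,j)\in G(i,j)$ is a tiling, a contradiction.
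\end{proof}

\begin{lemma}\label{lemTile}
If $\mathfrak T$ has a tiling, then no set of $\La^n$-formulas defines $\varphi_{\mathfrak T}$.
\end{lemma}

\begin{proof}
Let $g$ be a tiling. By a \emph{cluster} we mean two distinct points, each below the other. Let $Y$ be the preorder generated by
\begin{itemize}
\item a chain $z_0>z_1>\dots>z_{e-1}$;
\item a cluster $M_i$ below $z_{i-1}$, for each $i$ with $n<i\leq e$;
\item a chain $a_0>a_1>\cdots$ below $M_{n+1}$ and $M_{n+2}$;
\item a chain $b_0>b_1>\cdots$ below $M_{n+1}$ and $M_{n+3}$;
\item a point $c_{ij}$ below $a_i$, $b_j$ and $M_{g(i,j)}$, for all $i,j\in\N$;
\item infinitely many \emph{spare} chains, of $n+1$ points each;
\item a root $r$ below everything.
\end{itemize}
The point $z_i$ has rank $i$, and no $\nu_j$ holds at a $z_i$ or on a spare chain. Every other point $w\neq r$ lies in or below a cluster, so it has no finite rank. It satisfies $\nu_i$ exactly when $i$ is the largest index with $w\leq M_i$. It follows that, away from the root, $\mathsf m_i$ holds exactly at the points $w\leq M_i$, for $n<i\leq e$. So away from the root $\mathsf a$ holds exactly at the $a_i$, and $\mathsf b$ exactly at the $b_j$.

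It also follows that $\delta$ is false at $r$. If $\val p$ is one spare chain, then $\Kur$ fails at $r$, and so does $\Kur^\circ$ by Lemma~\ref{lemRobust}. Thus $Y$ refutes $\varphi_{\mathfrak T}$.

Let $(D,F)$ be any $n$-constraint on $Y$. Some spare chain misses $F$, and it has a point $y\notin D$, say of rank $k\leq n$. Obtain $X$ by replacing $y$ with a cluster. Collapsing this cluster is a $(D,F)$-morphism, so by Lemma~\ref{lemMorph} it remains to show that $X\models\varphi_{\mathfrak T}$.

At points other than $r$, the formula $\Kur$ is valid by the observation opening Section~\ref{secOther}, and hence so is $\Kur^\circ$. The points of the altered chain which lie in or below the new cluster satisfy $\nu_k$ and no other $\nu_j$. So $\delta$ now holds at $r$, while our description of $\mathsf a$, $\mathsf b$ and the $\mathsf m_i$ with $i>n$ is unaffected.

We check $\mu$ at $r$ under an arbitrary valuation. Conjunct 1 is witnessed by $c_{00}$. If $p$ holds at no $a_i$, or at no $b_j$, then $\Cell(\xi,\eta)$ is false at $r$ and the other conjuncts hold trivially. Otherwise, let $i$ and $j$ be least such that $p$ holds at $a_i$ and at $b_j$. Away from the root, $\xi^\to$ holds exactly at $a_{i+1},a_{i+2},\dots$, and $\eta^\uparrow$ exactly at $b_{j+1},b_{j+2},\dots$. So $c_{ij}$ is the only possible witness for $\Cell_t(\xi,\eta)$ at $r$, and it is a witness iff $t=g(i,j)$. In the same way, $\Cell_t(\xi^\to,\eta)$ holds at $r$ iff $t=g(i+1,j)$, and $\Cell_t(\xi,\eta^\uparrow)$ holds at $r$ iff $t=g(i,j+1)$. As $g$ is a tiling, conjuncts 2--4 follow.
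\end{proof}

The formula $\varphi_{\mathfrak T}$ is computable from $\mathfrak T$, and $\Kur$ is definable in $\La^0$. So Lemmas~\ref{lemNoTile} and~\ref{lemTile} give our last result.

\begin{theorem}
For each $n\geq0$, it is undecidable whether a given one-variable formula of $\La_\Box$ is definable in $\La^n$. In particular, this holds for definability in $\La_{\boxdot\neq}$. The same is true of definability by sets of formulas.
\end{theorem}

\section{Concluding remarks}

The separation in~\cite{FD} is the first step of an infinite hierarchy, and each step splits a single logic of compact sets of reals into continuum many. Our lower bounds use little about $[\neq]$ beyond Lemma~\ref{lemCensus}. For instance, they survive the addition of the modalities `at least $k$ points satisfy $\varphi$.' One truncates the census at a number $k\geq2$ bounding the thresholds in the formula, and lets $F$ consist of the points whose label occurs fewer than $k$ times, so that $|F|\leq k2^{|\Sigma|}$.

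Several questions remain. We have proved strictness of the hierarchy over Peano continua, but not the analogue of Theorem~\ref{thmMain} for them. We do not know whether the least $n$ for which a variable-free formula is definable in $\La^n$ can be computed. Finally, our reduction shows that definability is $\Sigma^0_1$-hard, and we leave its exact complexity open.

\end{document}
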